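\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\X}{{\EuScript X}}
\newcommand{\B}{{\EuScript B}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Rm}{{\mathcal R}}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb C\mathrm{P}}
\newcommand{\CH}{\mathbb C\mathrm{H}}
\newcommand{\w}{\omega}
\newcommand{\D}{\Delta}
\newcommand{\Sg}{\Sigma}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title{Hypersurfaces in $\CP^2$ and $\CH^2$ that are not rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge4$, a hypersurface in $\CP^n$ whose type number is nowhere equal to 2 is determined up to congruence by its metric. We show that the corresponding statement is false in $\CP^2$ and $\CH^2$, and we classify locally all pairs of non-congruent isometric immersions of a 3-manifold into these spaces. Apart from ruled hypersurfaces, there are two families. One is given by closed formulas involving two arbitrary functions of one variable. The other is governed by an involutive system whose solutions depend on four such functions.
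\end{abstract}
\maketitle

\section{Introduction}

A real hypersurface $f:M^{2n-1}\to\CP^n$ or $\CH^n$ is \emph{rigid} if every isometric immersion of $M$ into the same space is congruent to $f$. Whether hypersurfaces in $\CP^n$ are rigid is posed as an open question in \cite{KKS}. Following partial results in \cite{takagi,ST,CKKT}, Takagi, Kim and Kim \cite{TKK} proved that they are when $n\ge4$ and the type number (the rank of the shape operator) is nowhere equal to 2. This is the analogue of the Beez--Killing theorem for Euclidean space, where the exceptions were classified by Sbrana \cite{sbrana} and Cartan \cite{cartan}. Jimenez and Tojeiro \cite{JT} have recently taken up the same problem in products of space forms. To our knowledge the case $n=2$ has remained open, and we settle it here for both signs of the curvature.

We first show in Theorem \ref{ruled} that two non-congruent immersions with the same structure vector must be ruled. When the structure vectors differ, two new families appear, and in both the type number can be 3. They are described in Theorems \ref{typeI} and \ref{typeII}, and Theorem \ref{main} shows that there are no others. They include locally strictly convex hypersurfaces, complete hypersurfaces in $\CH^2$ and compact hypersurfaces in $\CP^2$.

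\begin{remark}
The method is the one used by Ivey and Ryan \cite{IR} to find the non-Hopf hypersurfaces with two principal curvatures (obtained independently in \cite{DDV}). They adapt a frame to a plane containing the structure vector, solve the algebraic condition in terms of an angle in that plane, and differentiate on the unitary frame bundle. We do this with the plane spanned by the structure vectors of the two immersions. The simplest of our examples belong to their class of 2-Hopf hypersurfaces (see Remark \ref{twohopf}).
\end{remark}

Manifolds are connected and maps are smooth throughout.

\section{Basic equations and results for isometric immersions}

Our conventions are those of \cite{NR}. Let $\X$ be $\CP^2$ or $\CH^2$, with holomorphic sectional curvature $4c$, and let $f$ be an isometric immersion of an oriented Riemannian 3-manifold $M$ into $\X$. A unit normal $\xi$ determines the shape operator $A$ and the structure vector $W=-J\xi$. For exactly one choice of $\xi$, the tangential part of $J$ is the cross product $Z\mapsto W\times Z$. We always make this choice.

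Define symmetric operators $\cof A$ and $\Rm$ by
$$(\cof A)(Z_1\times Z_2)=AZ_1\times AZ_2,\qquad R(Z_1,Z_2)Z_3=Z_3\times\Rm(Z_1\times Z_2),$$
where $R$ is the curvature tensor of $M$. The derivative of $W$ and the Codazzi and Gauss equations then read
\begin{gather}
\nabla_ZW=W\times AZ,\label{dW}\\
(\nabla_{Z_1}A)Z_2-(\nabla_{Z_2}A)Z_1=c\,(I-3W\otimes W)(Z_1\times Z_2),\label{codazzi}\\
\Rm=\cof A+c\,(I+3W\otimes W).\label{gauss}
\end{gather}
We use the fundamental theorem for hypersurfaces (see \cite{ET}). It says that on a simply connected $M$, any unit field $W$ and symmetric $A$ satisfying \eqref{dW}--\eqref{gauss} come from an isometric immersion, unique up to a holomorphic isometry of $\X$. An antiholomorphic isometry replaces $(W,A)$ by $(-W,A)$. Hence a second isometric immersion $\hat f$, with data $(\hat W,\hat A)$, is congruent to $f$ if and only if $\hat W=\pm W$ and $\hat A=A$.

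\begin{lemma}\label{basic}
\begin{enumerate}
\item If \eqref{dW} and \eqref{codazzi} hold, then $\Rm-\cof A-cI$ is a multiple of $W\otimes W$.
\item If $\Sg,\D$ are symmetric and $N=\cof(\Sg+\D)-\cof(\Sg-\D)$, then $\Sg N\D$ is symmetric.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating \eqref{dW} and using \eqref{codazzi} and the Jacobi identity gives $R(Z_1,Z_2)W=W\times(\cof A+cI)(Z_1\times Z_2)$. So the symmetric operator in (1) has its range in $\R W$. For (2), differentiate $\Sg\cof\Sg=(\det\Sg)I$ in the direction $\D$. This shows that $\frac12\Sg N+\D\cof\Sg$ is a multiple of $I$. Now multiply on the right by $\D$.
\end{proof}

\section{The Ruled Case}

Recall that $f$ is \emph{ruled} if $AW^\perp\subset\R W$. Let $W^\flat$ be the 1-form dual to $W$. The following case is elementary, and is included for completeness.

\begin{theorem}\label{ruled}
Suppose that $\hat W=\pm W$ and $\hat A\ne A$ at every point. Then $f$ is ruled and $\hat A=A+hW\otimes W$, where $hW^\flat$ is closed. Conversely, if $f$ is ruled, $M$ is simply connected and $hW^\flat$ is closed, then $(W,A+hW\otimes W)$ comes from an isometric immersion.
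\end{theorem}
\begin{proof}
We may assume $\hat W=W$. Equation \eqref{dW} holds for $\hat A$ exactly when $\hat A=A+hW\otimes W$ for some $h$. The operator $\cof\hat A-\cof A$ then kills $W$ and sends $W\times Z$ to $hW\times AZ$ for $Z\in W^\perp$. So where $h\neq0$, \eqref{gauss} holds for $\hat A$ if and only if $f$ is ruled. For ruled $f$ we have $\nabla_ZW=0$ for $Z\in W^\perp$, and \eqref{codazzi} for $\hat A$ reduces to $d(hW^\flat)=0$.
\end{proof}

Since $W^\perp$ is integrable on a ruled hypersurface, $h$ depends locally on one function of one variable.

\section{The case of distinct structure vectors}

Now suppose that $\hat W\ne\pm W$ everywhere. There is a unique oriented orthonormal frame $(e_1,e_2,e_3)$ and an angle $\psi\in(0,\pi/2)$ such that
$$W=Ce_1+Se_2,\qquad \hat W=Ce_1-Se_2,\qquad C=\cos\psi,\quad S=\sin\psi.$$
We put
$$t=\tan\psi,\qquad \tau=t^{2/3},\qquad \gamma=3cCS,\qquad A=\Sg+\D,\qquad \hat A=\Sg-\D.$$
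Let $\theta^i$ be the dual coframe, $\theta^{ij}=\theta^i\wedge\theta^j$ and $\w_{ij}=\langle\nabla e_i,e_j\rangle$. The rows of $\D$ are the 1-forms $\D_i=\sum_j\D_{ij}\theta^j$, and similarly for $\Sg$ and $A$.

\begin{prop}\label{structure}
On a simply connected $M$, a frame, a function $\psi$ with values in $(0,\pi/2)$ and symmetric tensors $\Sg,\D$ arise from a pair of isometric immersions if and only if
\begin{equation}\label{dth}
\begin{aligned}
d\psi&=-\D_3,\\
d\theta^1&=\theta^2\wedge\Sg_3+\theta^3\wedge(t\D_1-\Sg_2),\\
d\theta^2&=-\theta^1\wedge\Sg_3+\theta^3\wedge(\Sg_1-\D_2/t),\\
d\theta^3&=\theta^1\wedge(\Sg_2-t\D_1)+\theta^2\wedge(\D_2/t-\Sg_1),
\end{aligned}
\end{equation}
\begin{equation}\label{alg}
\begin{aligned}
\Theta_0&:=\Sg_1\wedge\D_2+\D_1\wedge\Sg_2=0,\\
\Theta_1&:=\Sg_2\wedge\D_3+\D_2\wedge\Sg_3+\gamma\theta^{31}=0,\\
\Theta_2&:=\Sg_3\wedge\D_1+\D_3\wedge\Sg_1+\gamma\theta^{23}=0,
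\end{aligned}
\end{equation}
\begin{equation}\label{dS}
\begin{aligned}
d\Sg_1&=(2\Sg_2-t\D_1)\wedge\Sg_3+c(1-3C^2)\theta^{23},\\
d\Sg_2&=\Sg_3\wedge(2\Sg_1-\D_2/t)+c(1-3S^2)\theta^{31},\\
d\Sg_3&=\Sg_1\wedge(2\Sg_2-t\D_1)+\Sg_2\wedge\D_2/t+c\,\theta^{12},
\end{aligned}
\end{equation}
\begin{equation}\label{dD}
d(\D_1/C)=-6cS\,\theta^{31},\qquad d(\D_2/S)=-6cC\,\theta^{23}.
\end{equation}
\end{prop}
\begin{proof}
In components, \eqref{dW} is
\begin{equation}\label{taut}
d\psi+\w_{12}=-A_3,\qquad C\w_{13}+S\w_{23}=CA_2-SA_1.
\end{equation}
The same equations hold for $\hat A$ with $-\psi$ in place of $\psi$. Together they say that
$$d\psi=-\D_3,\quad \w_{12}=-\Sg_3,\quad \w_{13}=\Sg_2-t\D_1,\quad \w_{23}=\D_2/t-\Sg_1.$$
Since the $\w_{ij}$ are determined by $d\theta^j=\sum_i\theta^i\wedge\w_{ij}$, this is equivalent to \eqref{dth}.

The difference of the two Gauss equations is
\begin{equation}\label{cofdiff}
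\cof A-\cof\hat A=3c(\hat W\otimes\hat W-W\otimes W)=-2\gamma(e_1\otimes e_2+e_2\otimes e_1).
\end{equation}
Written in terms of $A_i\wedge A_j-\hat A_i\wedge\hat A_j$, this is \eqref{alg}.

The Codazzi equation is $dA_j=\sum_iA_i\wedge\w_{ij}+c\sum_k(\delta_{jk}-3W_jW_k)*\theta^k$. Half the sum of this and its counterpart for $\hat A$ is \eqref{dS}. Half the difference is
\begin{equation}\label{dD2}
\begin{gathered}
d\D_1=\Theta_1-t\,d\psi\wedge\D_1-2\gamma\theta^{31},\qquad
d\D_2=\Theta_2+d\psi\wedge\D_2/t-2\gamma\theta^{23},\\
d\D_3=\Theta_0.
\end{gathered}
\end{equation}
Given \eqref{dth} and \eqref{alg}, this is equivalent to \eqref{dD}.

It remains to recover the two Gauss equations from their difference. By Lemma \ref{basic}(1), $\Rm-cI=\cof A+hW\otimes W=\cof\hat A+\hat h\hat W\otimes\hat W$ for some $h,\hat h$. Comparison with \eqref{cofdiff} gives $h=\hat h=3c$.
\end{proof}

We will prove the next three theorems in sections \ref{frames} and \ref{explicit}. The first gives a family in closed form.

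\begin{theorem}\label{typeI}
Let $\chi$ be a real polynomial of degree at most 3, and let $U(u)$, $V(v)$ be smooth functions. Let $M$ be a simply connected open subset of $(u,v,w)$-space on which
$$g_{11}=\frac{\chi(w)(V-U)(1+U'^2)}{4c\,\chi(U)(w-U)^2(w-V)},\qquad
g_{22}=\frac{\chi(w)(U-V)(1+V'^2)}{4c\,\chi(V)(w-V)^2(w-U)}$$
are defined and positive. Then
\begin{multline}\label{metric}
g_{11}\,du^2+g_{22}\,dv^2+\frac1{2c}\left(\frac{U'du}{(w-U)^2}+\frac{V'dv}{(w-V)^2}\right)dw\\
+\frac{\chi(V)(w-U)^3-\chi(U)(w-V)^3}{4c\,\chi(w)(U-V)(w-U)^2(w-V)^2}\,dw^2
\end{multline}
is a Riemannian metric. It has a pair of non-congruent isometric immersions into $\X$, given by \eqref{forms} and \eqref{solution} below, and these satisfy $\det\hat A=-\det A$.
\end{theorem}

\begin{defn}
The pairs in Theorem \ref{typeI} are said to be of \emph{type I}. A pair with $\hat W\neq\pm W$ is of \emph{type II}, with parameter $\kappa=[\kappa_1:\kappa_2]\in\R\mathrm P^1$, if $\Sg_2=p\D_1$ and $\Sg_1=q\D_2$, where
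\begin{equation}\label{pq}
p=\frac{\kappa_1\tau}{3CS(\kappa_1\tau+\kappa_2)},\qquad q=\frac{\kappa_2}{3CS(\kappa_1\tau+\kappa_2)}.
\end{equation}
\end{defn}

\begin{theorem}\label{typeII}
For each $c\ne0$ and each $\kappa$, the pairs of type II with $\D_1\wedge\D_2\wedge\theta^3\ne0$ are the solutions of an involutive exterior differential system. The real-analytic ones depend on four functions of one variable. When $\kappa_1\kappa_2<0$, the ratio $\det\hat A/\det A$ at a point can be any real number.

Pairs of type II with $\D_1\wedge\D_2\wedge\theta^3$ identically zero exist only when $c<0$ and $\kappa_1\kappa_2=0$. The real-analytic ones depend on three functions of one variable.
\end{theorem}

\begin{theorem}\label{main}
Let $f,\hat f:M^3\to\X$ be isometric immersions. Every point of a dense open subset of $M$ has a neighborhood on which $f$ and $\hat f$ are congruent, or are ruled and related as in Theorem \ref{ruled}, or form a pair of type I or type II.
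\end{theorem}

\begin{corollary}\label{examples}
Each of the following exists, with type number 3 at every point:
\begin{enumerate}
\item two isometric hypersurfaces, in either $\CP^2$ or $\CH^2$, such that no open subset of one is congruent to an open subset of the other;
\item a non-rigid hypersurface with definite shape operator, in either space;
\item a complete non-rigid hypersurface in $\CH^2$;
\item a circle of pairwise non-congruent isometric immersions of a compact 3-manifold into $\CP^2$.
\end{enumerate}
\end{corollary}

Thus the theorem of Takagi, Kim and Kim does not extend to $n=2$. Non-rigid hypersurfaces are nevertheless exceptional in Cartan's sense. The families above depend on at most four functions of one variable, while an arbitrary hypersurface depends on one function of three variables.

\section{Moving Frames Calculations}\label{frames}

In this section we prove Theorems \ref{main} and \ref{typeII}, leaving one case of the former to section \ref{explicit}. For Cartan's Test and the Cartan--K\"ahler theorem, see \cite{IL}.

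Assume $\hat W\neq\pm W$. By \eqref{dD}, neither $\D_1$ nor $\D_2$ vanishes on an open set. We restrict to the dense open set where both are nonzero.

\begin{lemma}\label{key}
We have $\D_1\wedge\D_2\ne0$, and there are functions $p,q$ with $\Sg_2=p\D_1$ and $\Sg_1=q\D_2$. The functions $P=CSp$ and $Q=CSq$ satisfy
\begin{equation}\label{dPQ}
\begin{aligned}
(dP-2PQ\,d\log t)\wedge\D_1&=2\gamma\,(P+Q-\tfrac13)\,\theta^{31},\\
(dQ+2PQ\,d\log t)\wedge\D_2&=2\gamma\,(P+Q-\tfrac13)\,\theta^{23}.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{basic}(2) and \eqref{cofdiff} give $\Sg_1\wedge\D_2+\Sg_2\wedge\D_1=0$. Together with $\Theta_0=0$, this shows that both terms vanish, so $p$ and $q$ exist.

Suppose $\D_1\wedge\D_2=0$ at a point. Wedging $\Theta_1$ and $\Theta_2$ with $\D_1$ shows that $\D_1$ is a multiple of $\theta^3$, and hence so are $\D_2,\Sg_1,\Sg_2$. Then
$$\Theta_1=\theta^3\wedge\big((\Sg_{23}\D_{13}+\Sg_{13}\D_{23}+\gamma)\theta^1+2\Sg_{23}\D_{23}\theta^2\big),$$
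and the coefficient of $\theta^{13}$ in $\Theta_2$ is $2\Sg_{13}\D_{13}$. As $\D_{13}\D_{23}\ne0$, we get $\Sg_{13}=\Sg_{23}=0$ and then $\gamma=0$, a contradiction.

Finally, $\Theta_1=\Theta_2=0$ can be written as
$$\Sg_3\wedge\D_2=\gamma\theta^{31}+p\,d\psi\wedge\D_1,\qquad \D_1\wedge\Sg_3=\gamma\theta^{23}-q\,d\psi\wedge\D_2.$$
Substituting these in \eqref{dS} and using \eqref{dD2}, we find
\begin{equation}\label{closure}
\begin{aligned}
d(\Sg_2-p\D_1)&=-\big(dp+p(t^{-1}-t-2q)d\psi\big)\wedge\D_1+2\big(\gamma(p+q)-c\big)\theta^{31},\\
d(\Sg_1-q\D_2)&=-\big(dq+q(t^{-1}-t+2p)d\psi\big)\wedge\D_2+2\big(\gamma(p+q)-c\big)\theta^{23}.
\end{aligned}
\end{equation}
The left sides vanish. Multiplying by $CS$ and using $d\psi=CS\,d\log t$ gives \eqref{dPQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{ruled} covers a dense open subset of the interior of the set where $\hat W=\pm W$. So we may assume that Lemma \ref{key} applies, and that $P+Q-\frac13$ vanishes either nowhere or identically. The first case leads to type I, by Proposition \ref{integrate} below.

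In the second case $dQ=-dP$. By \eqref{dPQ}, the form $dP-2PQ\,d\log t$ is then a multiple of both $\D_1$ and $\D_2$, so it vanishes. Since $2(P+Q)\,d\log t=d\log\tau$, this says that $[P:\tau Q]\in\R\mathrm P^1$ is constant. Calling the constant $\kappa$, we obtain \eqref{pq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeII}]
Let $\B$ be the set of triples consisting of an angle $\psi\in(0,\pi/2)$ with $\kappa_1\tau+\kappa_2\ne0$ and two orthonormal frames $(e_1,e_2,e_3,\xi)$, $(\hat e_1,\hat e_2,\hat e_3,\hat\xi)$ on $\X$, subject to the following conditions. The first frame satisfies
$$J\xi=-Ce_1-Se_2,\qquad Je_3=Se_1-Ce_2,$$
and the second satisfies the same equations with $-\psi$ in place of $\psi$. Thus $\B$ is an open subset of the product of $\R$ with two copies of the unitary frame bundle, and has dimension 17.

The first frame gives canonical forms $\theta^1,\dots,\theta^4$ and connection forms $\w_{ij}$ and $A_i=\w_{i4}$ on $\B$. The second gives the same forms with hats. Because $J$ is parallel, \eqref{taut} and its counterpart hold identically. Put $\Sg_i=\frac12(A_i+\hat A_i)$ and $\D_i=\frac12(A_i-\hat A_i)$, and define $p,q$ by \eqref{pq}. Let $\I$ be the differential ideal generated by the ten 1-forms
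$$\theta^4,\quad\hat\theta^4,\quad\theta^i-\hat\theta^i,\quad\w_{ij}-\hat\w_{ij}\quad(1\le i,j\le3),\quad\Sg_2-p\D_1,\quad\Sg_1-q\D_2.$$
By \eqref{taut}, these are completed to a coframe by $\theta^1,\theta^2,\theta^3,\D_1,\D_2,\D_3,\Sg_3$. The integral 3-folds of $\I$ on which $\theta^{123}:=\theta^1\wedge\theta^2\wedge\theta^3\ne0$ are exactly the framed pairs of type II.

We compute the derivatives of the generators modulo the generators themselves. The structure equations of $\X$ give \eqref{dth}, \eqref{dS} and \eqref{dD2}, as before. The forms $d\theta^4$ and $d\hat\theta^4$ contribute
$$\Theta_3=\textstyle\sum_i\theta^i\wedge\D_i,\qquad\Theta_4=\sum_i\theta^i\wedge\Sg_i.$$
The forms $d(\theta^i-\hat\theta^i)$ contribute nothing. The forms $d(\w_{ij}-\hat\w_{ij})$ contribute $\Theta_1$ and $\Theta_2$, since $\Theta_0\equiv0$. The calculation leading to \eqref{closure} is valid modulo $\Theta_1,\Theta_2$, and the right sides of \eqref{closure} vanish for the functions \eqref{pq}. Hence $\I$ is generated algebraically by the ten 1-forms and by
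\begin{align*}
\Theta_1&\equiv p\D_1\wedge\D_3+\D_2\wedge\Sg_3+\gamma\theta^{31},&
\Theta_3&=\theta^1\wedge\D_1+\theta^2\wedge\D_2+\theta^3\wedge\D_3,\\
\Theta_2&\equiv\Sg_3\wedge\D_1+q\D_3\wedge\D_2+\gamma\theta^{23},&
\Theta_4&\equiv q\theta^1\wedge\D_2+p\theta^2\wedge\D_1+\theta^3\wedge\Sg_3.
\end{align*}

Consider 3-planes that annihilate the ten 1-forms and on which $\D_1\wedge\D_2\wedge\theta^3\ne0$. Setting $\Theta_1,\dots,\Theta_4$ to zero, we find that the integral elements are precisely
\begin{align*}
\theta^1&=pr\D_1+s\D_2+x\theta^3,&\D_3&=\gamma r\theta^3-x\D_1-y\D_2,\\
\theta^2&=s\D_1+qr\D_2+y\theta^3,&\Sg_3&=\gamma s\theta^3-py\D_1-qx\D_2,
\end{align*}
with $r,s,x,y$ arbitrary. They form a manifold of codimension $3\cdot14-4=38$ in the Grassmann bundle.

In such an element, take the vector on which $\D_1=\D_2=0$ and $\theta^3=1$. Its interior products with $\Theta_1,\dots,\Theta_4$ are $\gamma\theta^1,-\gamma\theta^2,\D_3,\Sg_3$ modulo $\D_1,\D_2,\theta^3$, and these are independent. So the polar spaces of a flag beginning with this vector have codimensions $10,14,14$. Their sum is 38, and Cartan's Test shows that $\I$ is involutive, with $s_1=4$ and $s_2=s_3=0$. By the Cartan--K\"ahler theorem, each of these elements is tangent to an analytic integral 3-fold.

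On these elements $\theta^{123}=(pqr^2-s^2)\,\D_1\wedge\D_2\wedge\theta^3$. Computing $A_1\wedge A_2\wedge A_3$ and its counterpart gives
$$\det A=\frac{\gamma(1-pq)(s+r)}{pqr^2-s^2},\qquad\det\hat A=\frac{\gamma(1-pq)(s-r)}{pqr^2-s^2}.$$
If $\kappa_1\kappa_2<0$ then $pq<0$, so every $(r,s)\ne(0,0)$ is allowed. This proves the first part of the theorem.

Now consider a pair with $\D_1\wedge\D_2\wedge\theta^3\equiv0$, that is, $\D_{11}\D_{22}=\D_{12}^2$. We work where Lemma \ref{key} applies, and first claim that $\D_{12}=0$. Suppose not, and put $j=\D_{12}/\D_{11}$. Then $\D_2-j\D_1=e\,\theta^3$, where $e=\D_{23}-j\D_{13}\neq0$. The symmetry of $\Sg$ gives $p\D_{11}=q\D_{22}$, so $j^2=p/q$ is a constant multiple of $\tau$ and $dj=j\,d\psi/(3CS)$. By \eqref{dD2},
$$e\,d\theta^3\wedge\theta^3=\frac{2j}{3CS}\,d\psi\wedge\D_1\wedge\theta^3=\frac{2e\D_{12}}{3CS}\,\theta^{123}.$$
But \eqref{dth} gives
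$$d\theta^3\wedge\theta^3=(p+q-t-t^{-1})\D_{12}\,\theta^{123}=-\frac{2\D_{12}}{3CS}\,\theta^{123}.$$
This contradiction proves the claim.

Replacing $\hat W$ by $-\hat W$ interchanges $e_1$ and $e_2$. So on a dense open set we may assume $\D_{11}=0$, that is, $\D_1=\D_{13}\theta^3$. The components of $\Theta_2=0$ now give $q\D_{22}=q\D_{23}=0$ and $p\D_{13}^2=-\gamma$. Hence $q=0$, $p=1/(3CS)$, and $\Sg_2=h\theta^3$ for a constant $h$ with $h^2=-c$. In particular $c<0$ and $\kappa_2=0$.

Conversely, adjoin $\Sg_2-h\theta^3$ to $\I$ for $\kappa=[1:0]$. Modulo the eleven 1-forms, the 2-forms $\Theta_1,\dots,\Theta_4$ have the same span as
$$\theta^3\wedge(\Sg_3-h\theta^2),\qquad(\Sg_3+h\theta^2)\wedge\D_2,\qquad\theta^2\wedge\D_2+\theta^3\wedge(\D_3-3hCS\theta^1).$$
Also, $d(\Sg_2-h\theta^3)$ is $-1/t$ times the second of these. The integral elements with $\theta^{123}\ne0$ are
$$\Sg_3=h(\theta^2+2z\theta^3),\qquad\D_2=b(\theta^2+z\theta^3),\qquad\D_3=3hCS\theta^1+bz\theta^2+\delta\theta^3,$$
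with $z,b,\delta$ arbitrary. A vector on which $\theta^3$ and $\theta^2+z\theta^3$ are nonzero gives three independent polar equations. Since $11+14+14=3\cdot14-3$, this system is involutive with $s_1=3$.
\end{proof}

\section{Pairs of Type I}\label{explicit}

In the remaining case the structure equations can be integrated completely. The calculation is reversible, and will also prove Theorem \ref{typeI}.

\begin{prop}\label{integrate}
If $P+Q\ne\frac13$ everywhere in Lemma \ref{key}, then the pair is of type I near each point of a dense open set.
\end{prop}
\begin{proof}
Wedging the first equation of \eqref{dPQ} with $\D_1$ gives $\D_{12}=0$. The same equations show that neither $P$ nor $Q$ vanishes on an open set, so we may assume $pq\ne0$.

Put $a=\D_{11}$, $b=\D_{22}$ and $m=\Sg_{12}=pa=qb$. Then $m\ne0$, since otherwise $a=b=0$ and $\D_1\wedge\D_2=0$. So we can write $\D_1=a\eta^1$ and $\D_2=b\eta^2$, where $\eta^1=\theta^1-x\theta^3$ and $\eta^2=\theta^2-y\theta^3$. Given this, the symmetry of $\Sg,\D$ and the equations \eqref{alg} are equivalent to
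\begin{equation}\label{forms}
\Sg=2m\,\eta^1\eta^2,\qquad\D=a(\eta^1)^2+b(\eta^2)^2+\frac\gamma m(\theta^3)^2
\end{equation}
as quadratic forms. In terms of rows,
\begin{gather*}
\Sg_1=m\eta^2,\qquad\Sg_2=m\eta^1,\qquad\Sg_3=-m(y\eta^1+x\eta^2),\\
\D_3=(\gamma/m)\theta^3-xa\eta^1-yb\eta^2.
\end{gather*}

By \eqref{dD} and \eqref{dth}, each of $\eta^1,\eta^2,\theta^3$ is integrable. So there are local coordinates with $\eta^1=E\,du$, $\eta^2=F\,dv$ and $\theta^3=R\,dw$. Put $\alpha=aE/C$ and $\beta=bF/S$. The complete list of components of \eqref{dth}, \eqref{dS} and \eqref{dD} is
\begin{gather}
\psi_u=xaE,\qquad\psi_v=ybF,\qquad\psi_w=-\gamma R/m,\tag{a}\\
\alpha_v=\beta_u=0,\qquad\alpha_w=-6cSER,\qquad\beta_w=6cCFR,\tag{b}\\
(mF)_u=x(ta-2m)mEF,\qquad(mE)_v=y(2m-b/t)mEF,\tag{c}\\
(mF)_w=c(3C^2-1)FR,\qquad(mE)_w=c(1-3S^2)ER,\tag{d}\\
E_v=-myEF,\qquad F_u=mxEF,\tag{e}\\
R_u=x(ta-m)ER,\qquad R_v=y(m-b/t)FR,\tag{f}\\
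(xR)_v=mxyFR,\qquad(yR)_u=-mxyER,\tag{g}\\
\begin{gathered}E_w=(xR)_u+(ta-m-my^2)ER,\\ F_w=(yR)_v+(m+mx^2-b/t)FR,\end{gathered}\tag{h}\\
(xmF)_w=-cxFR,\qquad(ymE)_w=cyER,\tag{i}\\
(ymE)_v-(xmF)_u=(c-2m^2+tma+mb/t)EF.\tag{j}
\end{gather}
Two of these are redundant. Equation (f) follows from (a) and (e), because $(SER)_v=(CFR)_u=0$ by (b). Next, (d) gives $(\log|F/E|)_w=cR/m$. Subtracting the two equations (h), after dividing by $ER$ and $FR$, and using (f), we get
$$\frac{y_v}F-\frac{x_u}E+x^2(2m-ta)+y^2(2m-b/t)=\frac cm-2m+ta+\frac bt.$$
In view of (c), this is (j).

To simplify the other equations, put
\begin{equation}\label{newvars}
X=\frac xS,\quad Y=\frac yC,\quad\rho=mSE,\quad\sigma=mCF,\quad K=-\frac c{m^2C^2}.
\end{equation}
Then $E^2=-K\rho^2/(c\tau^3)$ and $F^2=-K\sigma^2/c$. Equation (a) becomes
\begin{equation}\label{r1}
\tau_u=\tfrac23X\alpha\tau,\qquad\tau_v=\tfrac23Y\beta\tau,\qquad R=-\frac{m\tau_w}{2c\tau}.
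\end{equation}
We also have $mxE=X\rho$, $myF=Y\sigma$, $taxE=-(\log C)_u$ and $ybF/t=(\log S)_v$. Using these, (d) and (b) become
\begin{equation}\label{r2}
(\rho/\tau)_w=(\sigma\tau)_w=(\alpha-3\rho)_w=(\beta-3\sigma)_w=0,\qquad\alpha_v=\beta_u=0,
\end{equation}
and (c) and (e) become
\begin{equation}\label{r3}
\sigma_u=-2X\rho\sigma,\quad\rho_v=2Y\rho\sigma,\quad K_u=6X\rho K,\quad(K/\tau^3)_v=-6Y\sigma K/\tau^3.
\end{equation}
Equations (g) and (i) say that $X=X(u)$ and $Y=Y(v)$.

Only (h) is left. By (f),
$$(xR)_u=SR\big(X'+X^2(\alpha-\rho)\big),\qquad(yR)_v=CR\big(Y'-Y^2(\beta-\sigma)\big).$$
Divide the two equations (h) by $mC^2ER$ and $mC^2FR$ respectively, and write $K_\tau=K_w/\tau_w$. They become
\begin{align*}
\tau K_\tau-K&=\big(X'+(1+X^2)\alpha\big)\tau^3/\rho-(1+X^2)\tau^3-(1+Y^2),\\
\tau K_\tau-2K&=\big(Y'-(1+Y^2)\beta\big)/\sigma+(1+X^2)\tau^3+(1+Y^2).
\end{align*}
Their difference is
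\begin{multline}\label{r4}
K=(1+X^2)\tau^3+\big(X'+(1+X^2)(\alpha-3\rho)\big)\frac{\tau^3}\rho\\
+\big((1+Y^2)(\beta-3\sigma)-Y'\big)\frac1\sigma+(1+Y^2).
\end{multline}
By \eqref{r2}, the four terms on the right are multiples of $\tau^3,\tau^2,\tau,1$ with coefficients independent of $w$. It follows that \eqref{r4} in turn implies both equations. The system (a)--(j) is therefore equivalent to \eqref{r1}--\eqref{r4} with $X=X(u)$ and $Y=Y(v)$.

We now solve this system. By \eqref{r2}, the first two equations of \eqref{r1} are Riccati equations for $\tau$ whose coefficients do not involve $w$. Hence $\tau(u,v,w)$ is a linear fractional function of $\tau(u_0,v_0,w)$. Since $\tau_w\ne0$, we can reparametrize $w$ so that
$$\tau=k\,\frac{w-V}{w-U},$$
where $k,U,V$ depend on $(u,v)$ and $k(U-V)\ne0$.

Then $\rho$ is a multiple of $\tau$, so $\alpha$ is a rational function of $w$ with a simple pole at $U$. Because $\alpha_v=0$, both $U$ and the residue depend on $u$ alone. In the same way, $V$ and the residue of $\beta$ depend on $v$ alone. We reparametrize $u$ and $v$ to make the residues of $\rho$ and $\sigma$ equal to $\frac12$ and $-\frac12$. This gives
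$$2\rho=\frac1{w-U}+\frac1{U-V},\qquad2\sigma=\frac1{U-V}-\frac1{w-V}.$$
Comparing poles in \eqref{r1} now gives $X=U'$ and $Y=V'$.

The first two equations of \eqref{r3} then hold identically. The last two say that $K_1=K(w-U)^3/(U-V)^3$ is independent of $u$ and that $K_1/k^3$ is independent of $v$. Therefore
$$K_1=\chi(w)/k_2(v),\qquad k^3=k_1(u)/k_2(v)$$
for some functions $\chi,k_1,k_2$. By \eqref{r4}, $\chi$ is a polynomial of degree at most 3.

Both sides of \eqref{r4} are now cubics in $\tau$, so there are four coefficients to compare. The values of $K/\tau^3$ at $w=U$ and of $K$ at $w=V$ give
$$k_1=\frac{\chi(U)}{1+X^2},\qquad k_2=-\frac{\chi(V)}{1+Y^2}.$$
Their $w$-derivatives at the same points determine $\alpha$ and $\beta$. The result is
\begin{equation}\label{solution}
\begin{gathered}
X=U',\quad Y=V',\quad\rho=\frac{w-V}{2(U-V)(w-U)},\quad\sigma=\frac{w-U}{2(U-V)(w-V)},\\
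\tau^3=-\frac{\chi(U)(1+V'^2)(w-V)^3}{\chi(V)(1+U'^2)(w-U)^3},\qquad
K=-\frac{\chi(w)(1+V'^2)(U-V)^3}{\chi(V)(w-U)^3},\\
\alpha=\frac3{2(w-U)}+\frac{\chi'(U)}{2\chi(U)}-\frac{U''}{1+U'^2},\\
\beta=-\frac3{2(w-V)}-\frac{\chi'(V)}{2\chi(V)}+\frac{V''}{1+V'^2}.
\end{gathered}
\end{equation}
These determine $\psi,m,E,F,R,x,y,a,b$ through \eqref{newvars}, \eqref{r1} and the definitions of $\alpha,\beta$. (Changing the sign of $m$ only reverses the orientation of $M$.) Substituting into
$$(E\,du+xR\,dw)^2+(F\,dv+yR\,dw)^2+R^2dw^2$$
gives \eqref{metric}, with $g_{11}=E^2$ and $g_{22}=F^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeI}]
Given $\chi,U,V$, take \eqref{solution} as a definition. The conditions $g_{22}>0$ and $g_{11}>0$ say that $-K/c>0$ and $\tau>0$. So $\psi$, $m$ and the coframe are defined, and $E,F,R$ are nonzero.

Logarithmic differentiation of $\tau^3$ verifies \eqref{r1}, and \eqref{r2} is clear. Equations \eqref{r3} and \eqref{r4} hold by the calculation above. Hence (a)--(j) hold, and \eqref{forms} satisfies \eqref{alg}. Proposition \ref{structure} now gives two isometric immersions, which are not congruent because $\hat W\ne\pm W$. Finally, \eqref{forms} gives
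\begin{equation}\label{det}
\det A=\frac\gamma m(ab-m^2)=-\det\hat A.
\end{equation}
\end{proof}

\begin{remark}\label{twohopf}
If $U$ and $V$ are constant, then $x=y=0$. The distribution spanned by $e_1,e_2$ is integrable and $A$-invariant, contains $W$, and all components of $A$ are constant along its leaves. Where $W$ is not principal, these are the 2-Hopf hypersurfaces constructed in \cite{IR} from an underdetermined system of ODE. In the notation of that paper, $\nu=\gamma/m$ and $\lambda=CS(ta+b/t-2m)$, so (j) says that $\nu=-3\lambda$. This condition takes the place of the one that gives two principal curvatures.
\end{remark}

\begin{proof}[Proof of Corollary \ref{examples}]
(1) By Theorem \ref{typeII}, there is a pair with $\det\hat A=2\det A\ne0$ at some point. On a small neighborhood of that point, $f$ and $\hat f$ are embeddings and the ranges of $|\det A|$ and $|\det\hat A|$ are disjoint.

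(2) The values of $\chi$ at three distinct numbers $U,V,w$ can be prescribed, so Theorem \ref{typeI} applies for either sign of $c$. Changing $U''$ and $V''$ at a point changes $a$ and $b$ there arbitrarily, and leaves $m$ and $\gamma$ unchanged. Choose $a,b$ to have the sign of $\gamma/m$, with $ab>m^2$. Then $A$ is definite near the point, by \eqref{forms}.

(3) Take $c=-1$, $\chi(w)=2w-1$, $U\equiv0$, $V\equiv1$ and $w=-r$ with $r>0$. The metric \eqref{metric} on $\R^2\times(0,\infty)$ is
$$\frac{2r+1}{4r(r+1)}\left(\frac{du^2}r+\frac{dv^2}{r+1}\right)+\frac{r^2+r+1}{4r^2(r+1)^2}\,dr^2.$$
It is complete, because the $r$-lines have infinite length in both directions and the coefficients depend only on $r$. From \eqref{solution},
$$\frac{ab}{m^2}=C^2S^2\,\frac{\alpha\beta}{\rho\sigma}=C^2S^2\,\frac{4r^2+4r-3}{r(r+1)}<1,$$
since $C^2S^2\le\frac14$. By \eqref{det}, both immersions have type number 3 everywhere.

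(4) Take $c=1$. Give $SU(2)$ the Berger metric with an oriented left-invariant orthonormal frame satisfying
$$[T_1,T_2]=\tfrac2{\sqrt3}T_0,\qquad[T_2,T_0]=\tfrac2{\sqrt3}T_1,\qquad[T_0,T_1]=2\sqrt3\,T_2.$$
Then $\nabla_{T_i}T_j=\mu_iT_i\times T_j$ with $(\mu_0,\mu_1,\mu_2)=(\sqrt3,\sqrt3,-1/\sqrt3)$, and $\Rm=\operatorname{diag}(3,3,-5)$. Put
$$W=T_0,\qquad A=\operatorname{diag}(a_0,a_1,a_2)=\operatorname{diag}\big(2\sqrt3,\,-\sqrt3,\,1/\sqrt3\big).$$
Equations \eqref{dW} and \eqref{gauss} are immediate. The operator on the left of \eqref{codazzi} is diagonal, with entries $\mu_j(a_k-a_i)+\mu_k(a_j-a_i)$ for $(i,j,k)$ cyclic. These are $-2,1,1$, as required.

Rotating $T_0,T_1$ about $T_2$ through a constant angle $s$ preserves the bracket relations. So every $s$ gives an isometric immersion $f_s$ of type number 3, with structure vector $\cos s\,T_0+\sin s\,T_1$. Distinct values of $s$ modulo $\pi$ give non-congruent immersions.
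\end{proof}

\begin{remark}
Each $f_s$ covers a homogeneous hypersurface of type $B$, namely the tube of radius $\pi/12$ about the conic. (Hopf hypersurfaces with a repeated Ricci eigenvalue, of which this is one, were classified in \cite{CHI}.) Any two of the $f_s$ form a pair of type II, since $P+Q=(a_0+a_1)/(a_0-a_1)=\frac13$. They all have $T_2$ as a principal direction. Suh and Takagi \cite{ST} proved, for $n\ge3$, that two isometric immersions with a common principal direction and type number nowhere 2 are congruent. So that theorem also fails for $n=2$.
\end{remark}

\end{document}
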